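\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\del}{\partial}
\newcommand{\s}{\Sigma}

\title{The error term in the growth of tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $nK$ be the connected sum of $n$ copies of a knot $K\subset S^3$. We prove that its tunnel number satisfies $t(nK)=\alpha n+O(\sqrt n)$, where the implied constant depends only on $t(K)$, and we construct a knot for which the error has order exactly $\sqrt n$. The upper bound comes from a separator theorem for connected sums. It also shows that, for prime summands of bounded tunnel number, all but $\epsilon n$ of the degeneration of a sum of $n$ knots takes place within groups of $O(\epsilon^{-2})$ summands. The exponent $2$ is optimal.
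\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We study how quickly the tunnel number of a repeated connected sum approaches its asymptotic value. All knots are oriented and lie in $S^3$. We write $E(K)$ for the exterior of $K$, $t(K)$ for its tunnel number, and $g(K)=t(K)+1$ for the Heegaard genus of $E(K)$. The basic inequality is
\begin{equation}
\label{eq:sub}
g(K_1\# K_2)\le g(K_1)+g(K_2).
\end{equation}
Kobayashi and Rieck \cite{KR1} introduced the \emph{growth rate}
$$gr_t(K)=\limsup_{n\to\infty}\frac{t(nK)-nt(K)}{n-1}$$
and asked how the sequence on the right behaves. By (\ref{eq:sub}) and Fekete's lemma it converges, and
\begin{equation}
\label{eq:alpha}
\alpha(K):=t(K)+gr_t(K)=\lim_{n\to\infty}\frac{g(nK)}{n}=\inf_n\frac{g(nK)}{n}.
\end{equation}
So each value $t(nK)$ bounds the growth rate from above. Subadditivity gives no bound from below, and no rate of convergence.

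For meridionally small knots the growth rate was computed from bridge indices in \cite{KR3}, and Baker, Kobayashi and Rieck \cite{BKR} deduced that it takes infinitely many values. In the presence of essential meridional surfaces tunnel number can degenerate \cite{Mo1}, and the growth rate can be negative \cite{KS}. The general lower bounds of Scharlemann and Schultens \cite{SS1,SS2} determine $\alpha(K)$ only up to a constant factor. Our main result makes no assumption on the knot.

\begin{thm}
\label{thm:main}
There is a constant $C$ such that for every knot $K\subset S^3$ and every $n\ge1$,
$$\alpha(K)\,n-1\ \le\ t(nK)\ \le\ \alpha(K)\,n+C\,t(K)^3\sqrt n .$$
\end{thm}

Thus the single number $t(nK)$ determines $\alpha(K)$ to within $O(t(K)^3/\sqrt n)$. The exponent of $n$ cannot be improved.

\begin{thm}
\label{thm:sharp}
There are a prime knot $K\subset S^3$ and a constant $c>0$ such that $t(nK)\ge\alpha(K)\,n+c\sqrt n-1$ for every $n\ge 1$.
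\end{thm}

In particular, $t(nK)$ need not be eventually linear on residue classes.

Theorem \ref{thm:main} follows from a statement about sums of different knots. Given knots $K_1,\dots,K_n$ and $I\subset\{1,\dots,n\}$, let $K_I$ be the connected sum of the $K_i$ with $i\in I$. The \emph{loss} of a partition $\mathcal P$ of $\{1,\dots,n\}$ is the nonnegative number
$$\sum_{I\in\mathcal P}g(K_I)-g(K_1\#\cdots\#K_n).$$

\begin{thm}
\label{thm:sep}
There is a constant $C_0$ with the following property. If $n\ge2$ and $K_1,\dots,K_n$ are prime knots with $g(K_i)\le G$, then some partition into sets of size at most $2n/3$ has loss at most $C_0G^{3/2}\sqrt n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:sep}]
The first inequality is (\ref{eq:alpha}). For the second we may assume that $K$ is nontrivial, with prime summands $P_1,\dots,P_k$. Then $k\le t(K)$ by \cite{SS1}, and $G:=\max g(P_j)\le g(K)$ by Schirmer \cite{Sch}. Apply Theorem \ref{thm:sep} to the $2kn$ prime summands of $2nK$, then to each resulting set, and so on down to singletons. List the summands so that all these sets are intervals.

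By the necklace bisection theorem \cite{AW}, we can cut the list in at most $k$ places and share the pieces between two collections, each containing $n$ copies of each $P_j$. Carry out only the subdivisions of those sets that straddle a cut. For one cut these sets form a chain, and $\sum_{j\ge0}(2/3)^{j/2}<6$. Reassembling the two collections by (\ref{eq:sub}), we get
$$2g(nK)\le g(2nK)+A\sqrt n,\qquad A=6kC_0G^{3/2}\sqrt{2k}.$$
Divide by $2n$ and sum over $n,2n,4n,\dots$. This gives $g(nK)/n\le\alpha(K)+2A/\sqrt n$, and $A=O(t(K)^3)$.
\end{proof}

The growth rate was introduced in connection with Morimoto's Conjecture \cite{Mo2}, which predicted that strict inequality in (\ref{eq:sub}) is always caused by a primitive meridian of one summand. The conjecture is false \cite{KR2}. Nevertheless, most of the degeneration of a long sum is caused by small groups of summands.

\begin{cor}
\label{cor:local}
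Let $K_1,\dots,K_n$ be prime knots with $g(K_i)\le G$, and let $r\ge1$. Then some partition into sets of size at most $r$ has loss at most $6C_0G^{3/2}n/\sqrt r$.
\end{cor}

\begin{proof}
Subdivide by Theorem \ref{thm:sep} until all sets have size at most $r$. When a set of size $m$ is subdivided, charge $C_0G^{3/2}/\sqrt m$ to each of its elements. No element is charged more than $6C_0G^{3/2}/\sqrt r$ in all.
\end{proof}

For copies of the knot of Theorem \ref{thm:sharp}, every such partition has loss at least $cn/\sqrt r-O(\sqrt n)$. So the dependence on $r$ is optimal.

The square root comes from the plane. As in \cite{KR1}, the exterior of a sum is built from $B\times S^1$, with $B$ a planar surface, by attaching the exteriors of the summands. We encode a minimal Heegaard splitting by a Morse function on $B$ and cut $B$ using the planar separator theorem of Lipton and Tarjan \cite{LT}. To cut through a summand we need Lemma \ref{lem:disk}. It is a local form of Schirmer's replacement of a knot exterior by a solid torus \cite{Sch} (see also Li \cite{Li}), and we give a short proof using Reeb graphs. For Theorem \ref{thm:sharp} we build a knot whose copies degenerate efficiently only when they are arranged like a piece of the triangular lattice. The error term is the perimeter of that piece.

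Our results do not determine which numbers are growth rates, and they leave the following open.

\begin{question}
Is $t(nK)=\alpha n+O(\sqrt n)$ for knots in arbitrary closed orientable $3$-manifolds?
\end{question}

\begin{question}
Which orders of growth between $1$ and $\sqrt n$ occur for $t(nK)-\alpha(K)n$?
\end{question}

\section{Preliminaries}
\label{sec:prelims}

Manifolds are smooth, compact and orientable. For a surface $R$, the number $\chi_-(R)$ is the sum of $-\chi$ over the components of negative Euler characteristic. We write $c_j$ for the number of critical points of index $j$ of a Morse function.

\subsection{Handle number}

Let $X$ be a $3$-dimensional submanifold of $S^3$, possibly disconnected, whose boundary components are divided into $\del_-X$ and $\del_+X$. A Morse function on $X$ will have $\del_-X$ and $\del_+X$ as its lowest and highest levels, both regular. Let $c(X)$ be the least value of $c_1-c_0$. For connected $X$ we have $c(X)=\gamma-1+\chi(\del_-X)/2$, where $\gamma$ is the least genus of a Heegaard surface separating $\del_-X$ from $\del_+X$. In particular $c(E(K))=t(K)$ when $\del_-E(K)=\del E(K)$.

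Heegaard genus is additive along spheres and disks, by Haken \cite{Ha} and Casson--Gordon \cite{CG}; see \cite{Sc} for the statement with a prescribed sphere or disk. In terms of $c$ this says the following. First, $c(X\#X')=c(X)+c(X')+1$. Second, cutting $X$ along a properly embedded disk lowers $c$ by one if the boundary of the disk is in $\del_+X$, and leaves $c$ unchanged if it is in $\del_-X$.

\begin{lem}
\label{lem:slabs}
Suppose that $X$ is a stack of submanifolds $X_1,\dots,X_m$ with $\del_+X_j=\del_-X_{j+1}$. Surgery on one of the dividing surfaces, along a disk whose interior misses all of them, does not increase $\sum c(X_j)$.
\end{lem}

\begin{proof}
If the disk lies below the surface, then $c$ drops by one below, and one $1$-handle is added above. If it lies above, then $c$ is unchanged above, and one $2$-handle is added below.
\end{proof}

An annulus $A$ is \emph{circular} for a Morse function $h$ if it contains no critical point of $h$ and $h|_A$ is pulled back from a Morse function on an interval. Near such an annulus there is a free circle action preserving $h$ and $A$. The next lemma puts the position used in \cite{SS1,SS2} into the form we need.

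\begin{lem}
\label{lem:annuli}
Let $\mathcal A$ be a union of disjoint properly embedded incompressible annuli in $X$. Then $\mathcal A$ is circular for some Morse function with $c_1-c_0=c(X)$.
\end{lem}

\begin{proof}
We may assume that $X$ is connected. First let $X$ be a compression body; here we use only indices $0$ and $1$. We induct on the genus and the number of annuli. A ball contains no incompressible annuli. In a product they are vertical or boundary parallel \cite{Wa}, and the claim is clear. If some meridian disk misses $\mathcal A$, cut along it, apply induction, and restore the $1$-handle at the top. Otherwise an outermost arc on a meridian disk $\del$-compresses some annulus to a disk missing $\mathcal A$. This disk is inessential, so the annulus is parallel into $\del_+X$. Remove an innermost such annulus, apply induction, and put it back in a collar of $\del_+X$.

Next let $X$ be irreducible. By \cite{CG,ST}, $c(X)$ is realized by a generalized Heegaard splitting with incompressible thin levels, in which each thick level is a strongly irreducible or trivial splitting of its piece. As in \cite{SS1}, we can arrange that all these levels meet $\mathcal A$ in core curves. Apply the first case to each compression body.

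If $X$ is reducible, innermost disk surgeries give an essential sphere missing $\mathcal A$. Treat the two summands by induction, and form the connected sum at regular points of equal height. This adds one critical point of index $1$ and one of index $2$.
\end{proof}

\subsection{Configurations}

Let $D_1,\dots,D_n$ be disjoint disks in $S^2$, let $B$ be the closure of their complement, and let $Z_i=E(K_i)$. Glue $Z_i$ to $B\times S^1$ along $\del D_i\times S^1$, so that meridians are fibers and the orientations of the knots agree with those of the $\del D_i$. Removing a neighborhood of a fiber from this closed manifold gives $E(K_1\#\cdots\#K_n)$.

A \emph{configuration} is a function $h$ on the closed manifold such that:
\begin{enumerate}
\item $h$ is Morse on the interior of each $Z_i$;
\item near $B\times S^1$, $h$ is pulled back from a Morse function $f$ on a neighborhood of $B$;
\item $f$ has no critical point on $\del B$, and $f|_{\del B}$ is Morse.
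\end{enumerate}
The critical points of $f|_{\del B}$ are called \emph{tangencies}. We take all critical points and tangencies to have distinct heights. A tangency is \emph{convex} if it is a local extremum of $f$ on the side of $D_i$. Otherwise it is a local extremum of $f|_B$, and is \emph{concave}. If $f$ has $m$ centers and $s$ saddles in $B$, then
\begin{equation}
\label{eq:euler}
2-n=m-s+\tfrac12(\#\text{concave}-\#\text{convex}).
\end{equation}

The regular levels of $h|_{Z_i}$ are bounded by meridians, so they have no disk components. At a convex tangency an annulus is born or dies. At a concave tangency two boundary circles are joined by an annulus, as we pass up through a maximum or down through a minimum. Neither event changes the Euler characteristic. Hence the critical points in $Z_i$ satisfy
$$x_i:=c_1-c_0=c_2-c_3=\tfrac12(c_1+c_2-c_0-c_3).$$
We call $x_i$ the \emph{cost} of the summand, and $s+\sum x_i$ the \emph{cost} of $h$.

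\begin{lem}
\label{lem:cost}
$g(K_1\#\cdots\#K_n)\le \operatorname{cost}(h)+2$.
\end{lem}

\begin{proof}
Introduce a minimum and a saddle of $f$, and remove a neighborhood of the fiber over the minimum. Perturb each other critical circle to two critical points. A center contributes $0$ to $c_1-c_0$ and a saddle contributes $1$. So the tunnel number is at most $\operatorname{cost}(h)+1$.
\end{proof}

Let $T_i$ be the Reeb graph of $h|_{Z_i}$, whose points are the components of level sets. The map $\pi_1(Z_i)\to\pi_1(T_i)$ is onto and kills the meridian, so $T_i$ is a tree. Its vertices are the critical points and tangencies, and have degree at most three. We name an edge after the level component it represents: a sphere edge, an annulus edge, and so on.

\section{The proof}
\label{sec:proof}

We prove Theorem \ref{thm:sep} after three lemmas. The first removes a summand at no cost, without changing anything outside it.

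\begin{lem}
\label{lem:disk}
In any configuration, $f|_B$ extends over $D_i$ to a Morse function with at most $x_i$ saddles in $D_i$. In particular $x_i\ge0$. The knot $K_i$ may be trivial.
\end{lem}

\begin{proof}
The circle $\del D_i$ traces a closed walk in $T_i$. Root the tree at an interior point of an edge $e_0$ on this walk. Whenever the walk crosses an interior point of an edge away from the root, join that point of $\del D_i$ by a chord to the point where it next crosses back. Excursions are nested or disjoint, so these chords are disjoint. Extend $f$ to be constant on them.

What remains of $D_i$ is a finite set of polygons. There is one for the root. For every vertex $v$ there is one for each chord of the edge that leads from $v$ toward the root. The sides of a polygon are chords of edges at $v$, each lying just above or just below $v$. Upper and lower sides alternate, except at a tangency. The polygons can be filled as follows.
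\begin{itemize}
\item A polygon with $2j$ sides and no tangency needs $j-1$ saddles.
\item A polygon with $2j+1\ge3$ sides and a concave tangency also needs $j-1$ saddles, since the two chords at the tangency simply join.
\item A polygon with one side needs no saddle. It needs a center if its tangency is concave.
\end{itemize}
Convex tangencies are leaves of $T_i$, so they occur only in the last case.

For an edge $e$ let $k(e)$ be the number of boundary circles of its surface and let $q(e)=-\chi$ of that surface. Then $k(e)\le q(e)+2$. The root needs $k(e_0)/2-1\le q(e_0)/2$ saddles. Call a vertex $v$ a \emph{turn} if some edge $e_v$ leading away from the root lies on the same side of $v$ as the edge leading toward the root. If $v$ is not a turn, its polygons have at most three sides and need no saddles. At a turn, a polygon without tangency needs one saddle for each of its chords from $e_v$, and a polygon with a tangency needs one fewer. So a turn needs $k(e_v)/2\le q(e_v)/2+1$ saddles if it is a critical point, and $k(e_v)/2-1\le q(e_v)/2$ if it is a tangency. If $\tau$ turns are critical points, the number of saddles is at most
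$$\tau+\tfrac12\Big(q(e_0)+\sum_{\text{turns}}q(e_v)\Big).$$

At each vertex, add $q$ over the edges leading away from the root and subtract $q$ of the remaining edge. The result is $2q(e_v)+\delta_v$ at a turn and $\delta_v$ elsewhere, where $\delta_v=0$ at a tangency and $\delta_v=\pm2$ at a critical point. Moreover $\delta_v=2$ at points of index $0$ or $3$, and at turns that are critical points. The sum over the tree telescopes:
$$2q(e_0)+2\sum_{\text{turns}}q(e_v)=-\sum_v\delta_v\le 2(c_1+c_2-\tau)-2\tau-2(c_0+c_3).$$
The right side is $4x_i-4\tau$, so there are at most $x_i$ saddles.
\end{proof}

\begin{lem}
\label{lem:exist}
There is a configuration of cost at most $t(K_1\#\cdots\#K_n)$ in which $f$ has a minimum in the interior of $B$.
\end{lem}

\begin{proof}
Let $E$ be the exterior of the sum. Choose disjoint meridional annuli $A_1,\dots,A_n$ in $E$, with $A_i$ cutting off a copy of $Z_i$. The rest of $E$ is a solid torus, which we regard as the exterior of a trivial summand. Make the annuli circular by Lemma \ref{lem:annuli}. A neighborhood of $\del E\cup\bigcup A_i$ is a planar surface times $S^1$, on which the function is invariant. Fill in $\del E$ with a circle of minima, and remove the trivial summand by Lemma \ref{lem:disk}.
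\end{proof}

Now suppose that the $K_i$ are prime (and nontrivial). Every sphere in $Z_i$ bounds a ball, and every meridional annulus cuts off exactly one solid torus. Consider the following moves, and the same moves upside down.
\begin{enumerate}
\item[(M1)] A sphere component of a level bounds a ball containing several critical points. Replace them by one extremum.
\item[(M2)] A sphere edge joins a point of index $0$ to a point of index $1$ at which the sphere merges with another component. Cancel the two points.
\item[(M3)] An annulus component of a level cuts off a solid torus containing a critical point or several tangencies. Move $\del Z_i$ across the solid torus, leaving one convex tangency along the annulus. Then remove the solid torus, as a trivial summand, by Lemma \ref{lem:disk}.
\item[(M4)] An annulus edge joins a convex minimum to a concave maximum at which the annulus merges with another component. Remove the solid torus below the annulus in the same way, tilting the new part of $\del Z_i$ so that $h$ is monotone on it. Both tangencies disappear.
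\end{enumerate}
No move increases the cost. For (M1) this holds because a Morse function on $S^3$ has $c_1+c_2-c_0-c_3\ge-2$. Each move lowers the number of tangencies, or keeps it and lowers the number of critical points in the $Z_i$. So we reach a \emph{reduced} configuration, to which no move applies. Call a critical point in $Z_i$ \emph{essential} if it meets no sphere edge.

\begin{lem}
\label{lem:reduced}
In a reduced configuration each $T_i$ has the following properties.
\begin{enumerate}
\item There are $x_i$ essential points of index $1$ and $x_i$ of index $2$. They change $\chi_-$ of the level by $2$ and $-2$ respectively, and no other vertex changes it.
\item At most $6x_i+1$ edges are tori or annuli.
\item Every edge with $\chi\ge0$ is joined, by a monotone path of such edges, to an essential point of index $1$ above it or of index $2$ below it.
\end{enumerate}
The total number of tangencies is at most $12\operatorname{cost}(h)+2n+4$.
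\end{lem}

\begin{proof}
By (M1), one end of a sphere edge has index $0$ or $3$. By (M2) and connectedness, at its other end it becomes a torus. This gives (1).

By (M3), one end of an annulus edge is a convex tangency. The other end is not a convex tangency, nor a vertex with three annulus edges, since $Z_i$ is not a solid torus. By (M4) it is therefore an essential point, or a tangency at which the annulus closes up to a torus. In the latter case $\del D_i$ has only these two tangencies. Consequently a torus edge with no essential end would make $Z_i$ closed or a solid torus. So all torus edges, and all annulus edges but at most one, meet essential points. This gives (2). An essential point at the top of a torus or annulus edge has index $1$, and one at the bottom has index $2$, so (3) follows.

By (2) there are at most $\sum(6x_i+1)$ convex tangencies. By (\ref{eq:euler}) the concave ones exceed them in number by at most $2s+4$.
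\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
All implied constants are absolute. Take a reduced configuration of cost at most $t(K_1\#\cdots\#K_n)<nG$. Extend $f$ over all the disks by Lemma \ref{lem:disk}, obtaining $\hat f$ on $S^2$. It has fewer than $nG$ saddles, so it has $O(nG)$ critical points. By Lemma \ref{lem:reduced} there are $O(nG)$ tangencies.

Fix a generic gradient field for $\hat f$. Draw the four separatrices at each saddle, one trajectory at each center, and both half-trajectories at each tangency. Stop each at the first critical point or point of $\del B$ that it reaches. Together with $\del B$ these form a graph with $O(nG)$ edges, and $\hat f$ is monotone on each edge. The level arcs in a face never split or merge, so each face is a disk bounded by two monotone paths. Cone each face from an interior point by monotone arcs. This divides $S^2$ into $N=O(nG)$ triangles with monotone edges, and each $D_i$ is a union of triangles.

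Give weight one to one triangle in each $D_i$, and weight zero to the others. The separator theorem \cite{LT} says that from a weighted planar graph with $N$ vertices one can delete at most $\sqrt{8N}$ vertices so that each remaining component has at most two thirds of the weight. Apply it to the dual graph, and let $\Gamma$ be the union of the edges of the deleted triangles. Then $\Gamma$ has $O(\sqrt N)$ edges and meets $O(\sqrt N)$ of the disks. Each component of $S^2\setminus\Gamma$ contains at most $2n/3$ disks.

Each disk that meets $\Gamma$ will be a singleton of the partition. These contribute $O(G\sqrt N)$ to $\sum g(K_I)$. Remove their summands from the configuration by using $\hat f$ on their disks; the cost does not increase. Group the other disks according to the component of $S^2\setminus\Gamma$ that contains them.

Choose a thin regular neighborhood of $\Gamma$ on whose boundary $\hat f$ has $O(\sqrt N)$ critical points. Delete it, and cap off each remaining component with disks. On a cap let the function rise to a single maximum. To match the normal derivative along the boundary of the cap we need at most one more critical point for each tangency there. We obtain a configuration for each group. Their total cost exceeds the original cost by $O(\sqrt N)$, and there are $O(\sqrt N)$ of them. By Lemma \ref{lem:cost} the loss is $O(G\sqrt N)=O(G^{3/2}\sqrt n)$. This completes the proof of Theorem \ref{thm:sep}.
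\end{proof}

\section{Example}
\label{sec:example}

In this section we prove Theorem \ref{thm:sharp}. Implied constants may depend on the pattern described next and on the handlebodies built from it.

\subsection{A periodic pattern}

Let $u_0,u_1,u_2$ be the unit vectors at angles $0,2\pi/3,4\pi/3$. Put a small disk at each point of the lattice they generate. Join the disk at $p$ to the disk at $p+u_k$ by a \emph{bundle} of type $k$, which is a family of parallel directed arcs called \emph{wires}. The picture is to be invariant under translations.

A bundle consists of ten consecutive \emph{blocks}. The wires of one block have the same direction, forward or backward, and the direction alternates from block to block. The thirty block widths are distinct powers of $2$, all at least $16$. The leftmost block points backward in type $0$, and forward in types $1$ and $2$. Blocks $2,\dots,9$ are \emph{inner}. Color the wires of each bundle alternately $V$ and $W$, with the leftmost wire colored $V$ in types $0$ and $1$, and $W$ in type $2$.

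The ends of wires are \emph{ports}. A tail is an \emph{output} and a head is an \emph{input}. Around a disk the colors alternate, except at the two corners between bundles of types $0$ and $1$. At each of those, two outputs of the same color are adjacent, and we merge them into one port. Now each disk has the same cyclic sequence of ports, the colors alternate, and
\begin{equation}
\label{eq:ports}
\#\text{inputs}=\#\text{outputs}+2 .
\end{equation}
We think of the ports as arcs that cover the boundary of the disk. The boundary of each face of the picture consists of one $V$-path and one $W$-path.

A \emph{run} is a maximal sequence of consecutive inputs or of consecutive outputs. An inner block gives one run of each kind, and no other run has that length.

In each type of bundle, \emph{mark} one wire in each of blocks $3$, $5$ and $7$. Also choose four distinct $V$-wires in blocks $4$, $5$, $6$, none among the first two or last two of its block: a forward wire $w_0$ and a backward wire $w_0'$ of type $0$, and two forward wires $w_1,w_1'$ of type $1$. We declare that certain outputs \emph{depend} on inputs of the same disk and color.
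\begin{enumerate}
\item[(D1)] If three consecutive ports, read in either direction, are an input, an output and an output, then the last depends on the first.
\item[(D2)] The outputs of $w_0$ and $w_1$ each depend on the inputs of both $w_0$ and $w_1$. The same holds for $w_0'$ and $w_1'$.
\end{enumerate}
Add an arrow from each input to every output that depends on it. \emph{The wires and arrows in the lattice form no directed cycle.} Indeed, the wire leaving an output in (D1) is second from an end of its block, and nothing depends on its head. A path using only (D2) moves by steps $u_0,u_1$, or by steps $-u_0,u_1$.

\subsection{The knot}

We use the following standard fact twice.
\begin{enumerate}
\item[$(*)$] Let $A,A'$ be disjoint annuli in the boundary of a union of handlebodies. If a properly embedded disk meets $A$ in one spanning arc and misses $A'$, then identifying $A$ with $A'$ gives a union of handlebodies.
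\end{enumerate}

Let $J$ be the exterior of the union of a trefoil and its upper tunnel; compare the free tangles of \cite{Mo1}. It is a handlebody with $\pi_1(J)=\langle a,y\rangle$. Its boundary contains two disjoint curves: the meridian $a$ of the trefoil, which crosses a meridian disk once, and the meridian $r=ayay^{-1}a^{-1}y^{-1}$ of the tunnel. Attaching a $2$-handle along $r$ gives the trefoil exterior. Attaching one along $a$ gives a solid torus with longitude $r$.

We build a handlebody $H_V$ with one curve on its boundary for each $V$-port of a disk, denoted by the same letter as the port.
\begin{itemize}
\item If an output $o$ depends on at most one input, take a copy $H_o$ of $J$. Its curve is $o=r$, and $a$ stands for the input, if there is one.
\item If $o$ depends on two inputs, take $H_o=J\natural J'$. Its curve is the band sum $o=rr'$, and $a,a'$ stand for the inputs.
\item If nothing depends on an input, take a solid torus with a longitude.
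\item If two outputs depend on an input, identify annular neighborhoods of its two curves, using $(*)$. Keep one boundary circle of that annulus as the curve of the input.
\end{itemize}
Finally join the pieces by $1$-handles away from the curves, and add at least one more $1$-handle. Build $H_W$ in the same way. The following properties of $H=H_V$ or $H_W$ are read off from the construction.
\begin{enumerate}
\item[(H1)] Each input $a$ crosses a meridian disk $\Delta_a$ once. The only other port curves that meet $\Delta_a$ are the outputs depending on $a$.
\item[(H2)] The port curves are part of a basis of $H_1(H)$. So they generate nonconjugate malnormal cyclic subgroups of $\pi_1(H)$. Hence an annulus in $H$ whose boundary circles are cores of port annuli is parallel into a port annulus.
\item[(H3)] $\Phi_o=\pi_1(H_o)$ is a free factor of $\pi_1(H)$. The only port curves conjugate into it are $o$ and the inputs on which $o$ depends.
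\item[(H4)] Attaching $2$-handles along all port curves gives a boundary sum $\hat H$ of trefoil exteriors and solid tori.
\end{enumerate}

Add $1$-handles until $\del\hat H_V$ and $\del\hat H_W$ have the same genus, larger than the total number of trefoil exteriors. Then $S^3=\hat H_V\cup\hat H_W$, as a connected sum of decompositions of $S^3$ along tori. Isotope the gluing so that the cocores of the $2$-handles join up in the cyclic order of the ports. They form a knot $K$, oriented by that order, with
$$Z=E(K)=H_V\cup_S H_W .$$
Here $S$ is a connected meridional surface, the complement of the port annuli in either boundary. Put $x=-\chi(S)/2=-\chi(H_V)$. We are still free to change the gluing by a pure surface braid, and we do so in Lemma \ref{lem:miss}.

\begin{lem}
\label{lem:upper}
$\alpha(K)\le x$.
\end{lem}

\begin{proof}
Take an $m\times m$ rhombus of lattice disks with all the wires between them, and attach a copy of $Z$ at each disk. Put $\del E(m^2K)$ over a small circle in the outer face. Let $X_V$ be the union of the copies of $H_V$ and of neighborhoods of the annuli $(V\text{-wire})\times S^1$. Since there is no directed cycle, the $V$-wires can be added in an order in which, when a wire with head $a$ is added, no tail used so far depends on $a$. By (H1) and $(*)$, $X_V$ is a union of handlebodies. So is the analogous $X_W$.

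Over each inner face lies a product region between $X_V$ and $X_W$, which we absorb. The boundary of the outer face consists of $j=O(m)$ $V$-paths and $j$ $W$-paths. Add to $X_V$ a collar of $\del E(m^2K)$ and $j$ horizontal $1$-handles joining it to the $V$-paths. The complement is $X_W$ with collars and $j$ $1$-handles attached. This is a Heegaard splitting, so $t(m^2K)\le xm^2+j$.
\end{proof}

The dependencies will be enforced by the next lemma.

\begin{lem}
\label{lem:rigid}
Let $\Phi_o$ act on a tree without inversions, so that $o$ fixes a vertex and each edge stabilizer is trivial or generated by a conjugate of a port curve. Then $\Phi_o$ fixes a vertex.
\end{lem}

\begin{proof}
Call a character $\kappa\colon\Phi_o\to\mathbb C^*$ \emph{null} if $\kappa(o)=1$ and the class of $o$ in $H_1(\Phi_o;\mathbb C_\kappa)$ is zero, that is, if all Fox derivatives of $o$ vanish at $\kappa$. This happens exactly when, in each copy of $J$, the values $\kappa(a)$ and $\kappa(y)$ are equal and are a root of $z^2-z+1$. So the set of null characters is finite and nonempty.

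If $\Phi_o$ fixes no vertex, it has a nontrivial one-edge splitting over a group $L$ of the stated kind, with $o$ in a vertex group $P$. The edge group of a nontrivial cyclic splitting of a free group lies in a proper free factor \cite{Sh,Sw}. So if $L$ is conjugate to $\langle o\rangle$, we may replace the splitting by one with $L=1$. By (H3), $L$ is then trivial or generated by a conjugate of an input.

For a null character $\kappa$ we have $H_1(L;\mathbb C_\kappa)=0$. By Mayer--Vietoris, $o$ is already zero in $H_1(P;\mathbb C_\kappa)$. Thus every character that agrees with $\kappa$ on $P$ is null. Since $L$ is trivial or maximal cyclic, $\Phi_o/\langle\!\langle P\rangle\!\rangle$ has infinite abelianization. So there are infinitely many such characters, a contradiction.
\end{proof}

\subsection{Finding $S$ in a level}

Let $\s_t$, $-1<t<1$, be the following family of surfaces in $Z$. We have $\s_0=S$. For $t<0$ the surface $\s_t$ is parallel to $\del H_V$, and it shrinks to a spine of $H_V$ as $t\to-1$. For $t>0$ it does the same in $H_W$. A \emph{copy of $S$} in $\s_t$ is a subsurface isotopic in $\s_t$ to $S$. The next two lemmas adapt the sweepout arguments of \cite{RS,Jo,JMM}.

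\begin{lem}
\label{lem:miss}
The gluing can be chosen so that the following holds. Let $R\subset Z$ be a properly embedded orientable surface in general position, bounded by meridians. If $\chi_-(R)\le2x$ and at most $8x+1$ components of $R$ are not spheres, then $R$ misses a copy of $S$ in some $\s_t$.
\end{lem}

\begin{proof}
Let $\mathcal D_V$ and $\mathcal D_W$ be the subsurface projections to the curve complex of $S$ of the boundaries of meridian disks of $H_V$ and $H_W$. Every such boundary cuts $S$. We first make $d(\mathcal D_V,\mathcal D_W)$ as large as we please.

Since $S$ is compressible in $H_V$, the set $\mathcal D_V$ lies within bounded distance of the disk boundaries contained in $S$ \cite[Section 11]{MS}. These are not dense in $\mathcal{PML}(S)$, by the usual wave argument (compare \cite{Ma}). Namely, take a maximal disjoint system of them. Any other one has a wave in a pair of pants bounded by curves of the system. So none lies in the nonempty open set where the intersection numbers with the system satisfy the strict triangle inequalities in all those pairs of pants. The same holds for $H_W$. The pure surface braids form a normal subgroup of the mapping class group containing pseudo-Anosov elements \cite{Kra}, so the pairs of fixed points of these elements are dense in $\mathcal{PML}(S)^2$ \cite{MP}. Choose one whose attracting and repelling points lie in the two open sets. Its powers make the distance tend to infinity \cite{Ko,He}.

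Now suppose that $R$ misses no copy of $S$. Then for every regular $t$ some curve of $R\cap\s_t$ cuts $S$. Across a critical $t$ the curves can be made disjoint, so their projections move a bounded distance. Across $t=0$ they do not change.

Label a regular $t\neq0$ with $V$ (or $W$) if a curve of $R\cap\s_t$ bounds a compressing disk for $\s_t$ on the side of smaller (or larger) $t$. The projection of that curve meets $\mathcal D_V$ (or $\mathcal D_W$). When the disk lies outside the handlebody bounded by $\s_t$, this is seen from an outermost arc of its intersection with the vertical annuli that join the port curves to $\del Z$. Values near $-1$ are labeled $V$ and values near $1$ are labeled $W$. So there is an unlabeled interval, possibly empty, between a label $V$ and a label $W$. If it is empty, the distance is bounded.

Otherwise, by an innermost disk argument, in this interval every curve essential in $\s_t$ is essential in $R$. These disjoint curves fall into $O(x)$ isotopy classes in $R$. Take regular levels near the two ends of the interval. Two curves of the same class cobound an annulus in $R$. So either they are homotopic in the region between the end levels, or each is homotopic there to a curve of $R$ in an end level. Curves that cut $S$ and are homotopic in that region have the same projection. Hence only $O(x)$ projections occur besides those in the end levels, and $d(\mathcal D_V,\mathcal D_W)$ is bounded in terms of $x$ alone. We choose the gluing to exceed this bound.
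\end{proof}

Fix such a gluing from now on.

\begin{lem}
\label{lem:span}
The knot $K$ is nontrivial and prime. In a reduced configuration for $nK$ every summand has cost at least $x$. If $x_i=x$, then there are a regular level $R$ of $h|_{Z_i}$ and a smaller copy $Z'$ of $Z_i$, the complement of a collar, such that $R\cap Z'$ is the surface $S$ of $Z'$ and the rest of $R$ consists of meridional annuli.
\end{lem}

\begin{proof}
Let $h$ be the function on a summand $Z$, and suppose that its regular levels satisfy the bounds of Lemma \ref{lem:miss}. Let $\ell(t)$ be the infimum of the $z$ for which $\s_t\cap\{h<z\}$ contains a copy of $S$. Let $u(t)$ be the supremum of the $z$ for which $\s_t\cap\{h>z\}$ contains one. In general position $u(t)<\ell(t)$, since more than two saddles are needed to pass from one condition to the other. So $\inf\ell$ and $\sup u$ occur at different values of $t$, and after a perturbation they are unequal. By Lemma \ref{lem:miss} no generic $z$ satisfies $\sup u<z<\inf\ell$. Hence $\inf\ell<\sup u$, and some regular level $R$ separates copies of $S$ in two different surfaces $\s_t$.

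After an isotopy these copies are the ends of $S\times I$ in a smaller copy $Z'=H_V\cup(S\times I)\cup H_W$ of $Z$. Surger $R$ along its inessential curves on $\del Z'$, compress it within the three pieces and the collar, and discard spheres. The result meets $S\times I$ in boundary parallel annuli and horizontal copies of $S$ \cite{Wa}. There is at least one copy, since it still separates the ends. So a component of $R$ has $\chi_-\ge2x$.

A solid torus has a function whose levels are annuli, so $K$ is nontrivial. A meridional annulus misses a copy of $S$ by Lemma \ref{lem:miss}. It can then be isotoped to meet $H_V$ and $H_W$ in annuli as in (H2), so it is boundary parallel. Thus $K$ is prime.

Now let $x_i\le x$ in a reduced configuration. By Lemma \ref{lem:reduced} the levels satisfy the required bounds, and we get $R$ as above. By (1) of that lemma, $x_i=x$, the essential points of index $1$ lie below $R$, and those of index $2$ lie above it. By (3), no component of $R$ has $\chi\ge0$. So $R$ is connected with $\chi(R)=\chi(S)$. All the surgeries were therefore trivial and amount to an isotopy, and all pieces other than the copy of $S$ are annuli. By (H2) those in $Z'$ can be pushed into the collar.
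\end{proof}

Call a summand \emph{exposed} if some regular level meets it, up to isotopy, in $S$ together with annuli.

\begin{lem}
\label{lem:exposed}
There is a reduced configuration for $nK$, of cost at most $t(nK)$, in which every summand of cost $x$ is exposed.
\end{lem}

\begin{proof}
The moves (M1)--(M4) preserve being exposed, since the balls and solid tori they alter miss $S$, by (H2). Among reduced configurations as in Lemma \ref{lem:exist}, take one with the most exposed summands. Suppose that $Z_i$ has cost $x$ and is not exposed.

Remove a neighborhood of the fiber over an interior minimum of $f$, and regard $h$ as a function on $E(nK)$. Choose distinct regular levels: one exposing each exposed summand, and one containing the surface $R\subset Z_i$ of Lemma \ref{lem:span}. They divide $E(nK)$ into a stack with $\sum c(X_j)\le t(nK)$. Replace $Z_i$ by $Z'$. Join all summands to $\del E(nK)$ by disjoint annuli that are vertical in $B\times S^1$, and that meet $R$ in cores in the collar of $Z'$. Let $A_j$ be the frontier of a neighborhood of the union of the $j$th summand and its annulus.

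The chosen levels meet the $A_j$ in cores, except for inessential circles on $A_i$ inside $Z_i$. None of these lies on $R$. Remove them by surgery on the levels, innermost first. By Lemma \ref{lem:slabs} this does not increase $\sum c(X_j)$. It does not change the intersection of any chosen level with its own summand. Apply Lemma \ref{lem:annuli} to each $X_j$, form a configuration as in Lemma \ref{lem:exist}, and reduce it. It has one more exposed summand, a contradiction.
\end{proof}

\subsection{Reduction to the plane}

Given two tangencies that are both minima or both maxima, we say that one \emph{precedes} the other if it is the lower minimum or the higher maximum. For a Morse function on a planar surface, call a boundary circle \emph{standard} if:
\begin{enumerate}
\item its tangencies correspond to the ports, in their cyclic order;
\item every output is concave;
\item a convex input precedes every output that depends on it.
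\end{enumerate}

\begin{lem}
\label{lem:plane}
Let $e=t(nK)-xn$. Then $e\ge0$, and there is a Morse function with at most $(x+1)e$ saddles on a sphere with at least $n-e$ holes, all of whose boundary circles are standard.
\end{lem}

\begin{proof}
Take the configuration of Lemma \ref{lem:exposed}. By Lemma \ref{lem:span}, $e\ge0$ and at most $e$ summands have cost greater than $x$. Remove these by Lemma \ref{lem:disk}. There are then at most $e+xe$ saddles. It remains to make the other circles standard without adding saddles.

Let $Z$ be an exposed summand of cost $x$. By Lemma \ref{lem:reduced} the exposing level is just $S$, and below it there is no convex maximum and no point of index $2$ or $3$. The part of $Z$ below $S$ is $H_V$ or $H_W$; call it $H$. The part above is treated symmetrically. The sublevel sets $U_z=Z\cap\{h\le z\}$ in $H$ grow by births of balls and solid tori, by $1$-handles, and by the joining of two boundary annuli at concave maxima. So the groups of their components inject into $\pi_1(H)$.

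\medskip
\noindent{\bf Claim.} Each output $o$ of $H$ contains a concave minimum $p_o$ with the following property. Every input on which $o$ depends contains a concave minimum or a point lower than $p_o$.
\medskip

To prove this let $z$ decrease from the level of $S$. We follow a component $Y$ of $U_z$ whose group contains a conjugate of $\Phi_o$. For each port curve $\lambda$ in $\Phi_o$ we also follow an annulus of $Y\cap\del Z$, lying in that port, which represents the conjugacy class of $\lambda$ in $\pi_1(Y)$. We stop following an annulus when it disappears at a minimum, and we end the process when the annulus of $o$ disappears.

At a point of index $1$ or a concave maximum in $Y$, the group $\pi_1(Y)$ splits with one edge, whose group is trivial or generated by a port curve. The element $o$ is elliptic, so by Lemma \ref{lem:rigid} $\Phi_o$ fixes a vertex $v$ of the Bass--Serre tree. Pass to the corresponding component. By (H2) each $\lambda$ fixes at most one edge. If it fixes none, then $v$ is its only fixed vertex and its annulus survives there. If it fixes one, then the maximum lies in the port $\lambda$ and $v$ is an end of that edge. In this case one of the two annuli joined at the maximum represents $\lambda$ at $v$, and we follow it.

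An annulus that we follow can disappear only at a concave minimum, because just above a convex minimum the component is a solid torus. Let $p_o$ be the minimum at which the annulus of $o$ disappears. The annulus of each input has either disappeared earlier or continues below $p_o$. This proves the claim.

Choose one minimum in each port of $H$. In an output choose $p_o$. In an input choose a concave minimum if there is one, and otherwise its lowest point. We extend $f$ over a collar inside the disk, working upward. At a minimum that was not chosen, a level arc with both ends on the old boundary appears; if the minimum is concave, we make it from a new center. At a chosen minimum, we give the new boundary a minimum of the same kind at nearly the same height. This produces two level arcs from the new boundary to the old. At each maximum, which is concave, two adjacent level arcs join. No saddle is needed, and at the level of $S$ each port is left with just its two arcs across the collar. Do the same from above. By the claim the new boundary is standard.
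\end{proof}

\subsection{Counting}

\begin{lem}
\label{lem:count}
If a Morse function on a sphere with $n'\ge1$ holes has $s$ saddles, and all boundary circles are standard, then $n'=O((s+1)^2)$.
\end{lem}

\begin{proof}
Put $\sigma=s+1$. By (\ref{eq:euler}) and (\ref{eq:ports}), the number of centers plus the number of concave inputs is $s+2$. Call a circle \emph{bad} if it has a concave input, and \emph{good} otherwise.

Take a generic gradient-like field that is tangent to the boundary and vanishes at the tangencies. From each convex input draw the trajectory that enters the interior, and call it a \emph{link}. It ends at a center, or at a concave port that precedes the input. Draw also the separatrices of the saddles. Regarding the circles as vertices, we get a planar graph with $n'+O(\sigma)$ vertices. Each face is bounded by two monotone paths. So it has exactly two corners at centers or concave ports, one a minimum and one a maximum.

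Call a face \emph{plain} if its edges are one or two links and it contains no arc of a bad circle. Only $O(\sigma)$ faces with at most two edges fail to be plain.

There is no plain monogon. Its link would join an input to an output with exactly one other output between them. By (D1) the input would precede the end of its own link, which is impossible.

In a plain bigon the two links do not end at the same corner. Otherwise they would start at two inputs with a single output between them, and there is no run of length one. So their ends are the two extreme corners, and the bigon contains no ports other than the four ends of its links. Thus it joins two adjacent ports of a good circle to two adjacent ports of a good circle.

Group the edges into \emph{classes}, where two links are in the same class if they are connected by a chain of plain bigons. By Euler's formula there are at most $3n'+O(\sigma)$ classes. A class with several links matches two intervals of ports, reversing their order and exchanging inputs with outputs.

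Call a link \emph{marked} if it starts at the input of a marked wire. There are at least $9n'-O(\sigma)$ marked links. Suppose that a class contains three or more. Then one of its two intervals contains two marked inputs. So it contains the whole run of an inner block, with a further port at each end. This run must be matched with the only other run of its length. Hence the class matches ports exactly as the bundle containing that block does in the lattice. Beyond either side of that bundle, the next inner runs on the two circles belong to bundles of different types. They have different lengths, so the class does not get past them. It follows that the class has exactly three marked links, those of that bundle, and that it contains blocks $4$, $5$ and $6$. Call such a class \emph{perfect}, and give it the type of the bundle.

Every other class has at most two marked links, so at least $3n'-O(\sigma)$ classes are perfect. A perfect class uses inputs on both of its circles. Therefore the perfect classes of type $k$ define a partial injection $\phi_k$ of the set of circles, corresponding to translation by $u_k$. Each $\phi_k$ is undefined at only $O(\sigma)$ circles.

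Along a link of a perfect class, the output precedes the input. Along an arrow on a good circle, the input precedes the output. So these links and arrows form no directed cycle. Using $w_0$ and $w_1$, we see that $\phi_0$ and $\phi_1$ have no periodic orbits. Hence each has $O(\sigma)$ orbits.

Suppose that two distinct circles $P,Q$ lie in one orbit of $\phi_0$ and in one orbit of $\phi_1$, say $Q=\phi_0^i(P)$ with $i>0$. If $P=\phi_1^j(Q)$ with $j>0$, then $w_0$ and $w_1$ give a directed cycle, by (D2). If $Q=\phi_1^j(P)$ with $j>0$, then $w_1'$ leads from $P$ to $Q$ and $w_0'$ leads back, which is again a directed cycle. So a circle is determined by its two orbits, and $n'=O(\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemmas \ref{lem:plane} and \ref{lem:count}, the number $e=t(nK)-xn$ is nonnegative and satisfies $n=O((e+1)^2)$. Hence $t(nK)\ge xn+c\sqrt n-1$ for some $c>0$. Together with Lemma \ref{lem:upper} this gives $\alpha(K)=x$, and $K$ is prime by Lemma \ref{lem:span}. This completes the proof of Theorem \ref{thm:sharp}.
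\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} N.~Alon and D.~B.~West, \emph{The Borsuk--Ulam theorem and bisection of necklaces}, Proc. Amer. Math. Soc. \textbf{98} (1986).

\bibitem{BKR} K.~L.~Baker, T.~Kobayashi and Y.~Rieck, \emph{The spectrum of the growth rate of the tunnel number is infinite}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{CG} A.~J.~Casson and C.~McA.~Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987).

\bibitem{Ha} W.~Haken, \emph{Some results on surfaces in $3$-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968.

\bibitem{He} J.~Hempel, \emph{$3$-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001).

\bibitem{Jo} J.~Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010).

\bibitem{JMM} J.~Johnson, Y.~Minsky and Y.~Moriah, \emph{Heegaard splittings with large subsurface distances}, Algebr. Geom. Topol. \textbf{10} (2010).

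\bibitem{Ko} T.~Kobayashi, \emph{Heights of simple loops and pseudo-Anosov homeomorphisms}, Contemp. Math. \textbf{78} (1988).

\bibitem{KR1} T.~Kobayashi and Y.~Rieck, \emph{On the growth rate of the tunnel number of knots}, J. Reine Angew. Math. \textbf{592} (2006).

\bibitem{KR2} T.~Kobayashi and Y.~Rieck, \emph{Knot exteriors with additive Heegaard genus and Morimoto's conjecture}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem{KR3} T.~Kobayashi and Y.~Rieck, \emph{The growth rate of the tunnel number of m-small knots}, Pacific J. Math. \textbf{295} (2018).

\bibitem{KS} T.~Kobayashi and T.~Saito, \emph{Destabilizing Heegaard splittings of knot exteriors}, Topology Appl. \textbf{157} (2010).

\bibitem{Kra} I.~Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. \textbf{146} (1981).

\bibitem{Li} T.~Li, \emph{Heegaard genus, degree-one maps, and amalgamation of $3$-manifolds}, J. Topol. \textbf{15} (2022).

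\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. \textbf{36} (1979).

\bibitem{Ma} H.~Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems \textbf{6} (1986).

\bibitem{MS} H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem{MP} J.~McCarthy and A.~Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. \textbf{64} (1989).

\bibitem{Mo1} K.~Morimoto, \emph{There are knots whose tunnel numbers go down under connected sum}, Proc. Amer. Math. Soc. \textbf{123} (1995).

\bibitem{Mo2} K.~Morimoto, \emph{On the super additivity of tunnel number of knots}, Math. Ann. \textbf{317} (2000).

\bibitem{RS} H.~Rubinstein and M.~Scharlemann, \emph{Comparing Heegaard splittings of non-Haken $3$-manifolds}, Topology \textbf{35} (1996).

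\bibitem{Sc} M.~Scharlemann, \emph{A strong Haken theorem}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{SS1} M.~Scharlemann and J.~Schultens, \emph{The tunnel number of the sum of $n$ knots is at least $n$}, Topology \textbf{38} (1999).

\bibitem{SS2} M.~Scharlemann and J.~Schultens, \emph{Annuli in generalized Heegaard splittings and degeneration of tunnel number}, Math. Ann. \textbf{317} (2000).

\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Thin position for $3$-manifolds}, Contemp. Math. \textbf{164} (1994).

\bibitem{Sch} T.~Schirmer, \emph{A lower bound on tunnel number degeneration}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem{Sh} A.~Shenitzer, \emph{Decomposition of a group with a single defining relation into a free product}, Proc. Amer. Math. Soc. \textbf{6} (1955).

\bibitem{Sw} G.~A.~Swarup, \emph{Decompositions of free groups}, J. Pure Appl. Algebra \textbf{40} (1986).

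\bibitem{Wa} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\end{thebibliography}

\end{document}
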